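\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{{\bf A Sharp Collapse Theorem for Holographic Algorithms\\ with Matchgates below Full Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holographic algorithm with matchgates on domain size $k$ encodes each variable by $\ell$ Boolean wires, where $\ell$ is the basis size. It is known that $\ell$ collapses to $\lfloor\log_2k\rfloor$ when some generator has full rank, and that in general there is no bound in terms of $k$. We determine how far the rank hypothesis can be weakened. Let $\rho\ge2$ and $\mu$ be the largest and the smallest rank of a matrix form of a generator. If $\rho+\mu>k$, the basis size collapses to
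\[
\Bigl\lfloor\log_2\frac{\rho\mu}{\rho+\mu-k}\Bigr\rfloor\le 2\log_2k,
\]
and this is optimal for every such triple $(k,\rho,\mu)$. If $\rho+\mu\le k$, there is no bound. In that range we find the exact optimal size for connected algorithms; it is $O(\log k)$ whenever $\mu=\Omega(k)$. The main tool is a dimension inequality for sums of column spaces of matchgates.
\end{abstract}

\section{Introduction}

Valiant's holographic algorithms~\cite{Val} solve a planar counting problem in two steps. A linear map, called the basis, turns the local constraints into signatures of matchgates. The FKT algorithm~\cite{Kas} then counts the perfect matchings of the resulting planar graph. If the variables take $k$ values, the basis is a $2^\ell\times k$ matrix, and the definition puts no limit on its size $\ell$. A collapse theorem says that a small $\ell$ is enough. Such a theorem confines the search for an algorithm to a space of bounded dimension, and the systematic theory over the Boolean domain~\cite{CLart} rests on one.

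For $k=2$, Cai and Lu~\cite{CL} proved that size $1$ suffices unless all generators are degenerate. Fu and Yang~\cite{FY} treated bases of rank $2$ on larger domains. Cai and Fu~\cite{CF} proved a collapse to sizes $1$ and $2$ for $k=3$ and $k=4$, assuming a generator of full rank, that is, one with a matrix form of rank $k$. They suggested that size $\lceil\log_2k\rceil$ might suffice for every $k$. Chen~\cite{Chen} and Xia~\cite{Xia} obtained size $\lfloor\log_2k\rfloor$ for all $k$ under the full rank hypothesis. Xia gave further sufficient conditions, and asked what size can be reached when different generators use different parts of the basis. Recently Liu and Meng~\cite{LM} showed that no bound in terms of $k$ exists, already for $k=3$. They also found configurations on domain size $3$ that collapse to sizes $2$ and $3$.

So some hypothesis is needed, but full rank is a strong one. The rank of a matchgate is a power of two~\cite{Chen,Xia}. Hence on a basis of rank $k$ a generator of full rank can exist only if $k$ is a power of two.

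In this paper we find the exact condition on the ranks under which a collapse takes place, and the exact size that it reaches. Let $\rho$ and $\mu$ be the largest and the smallest rank of a matrix form of a generator. We assume $\rho\ge2$, since otherwise all generators are degenerate and the algorithm is trivial. If $\rho+\mu>k$, we prove a collapse to size
\begin{equation}\label{eq:L1}
L(k,\rho,\mu)=\Bigl\lfloor\log_2\frac{\rho\mu}{\rho+\mu-k}\Bigr\rfloor .
\end{equation}
This is optimal for each such triple, and for each triple with $\rho+\mu\le k$ there is no bound at all (Theorem~\ref{thm:main}). The full rank theorem is the case $\rho=k$. It follows that the size $\lceil\log_2k\rceil$ suggested by Cai and Fu is guaranteed exactly when $k<\rho+3\mu/4$. For example, on domain size $7$ with all ranks equal to $4$, the optimal size is $4$.

For $\rho+\mu\le k$, the unbounded examples are those in which the arguments of the generators fall into two classes that use independent subspaces. We call an algorithm connected if this does not happen. Write $k-\rho+1=m\mu+y$ with $0\le y<\mu$. We prove that connected algorithms collapse to size
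\begin{equation}\label{eq:L2}
L(k,\rho,\mu)=m(\log_2\mu+2)-2+\Bigl\lfloor\log_2\frac{\rho\mu}{\mu-y}\Bigr\rfloor ,
\end{equation}
again optimally for every triple (Theorem~\ref{thm:conn}). Thus the collapse stays logarithmic as long as the ranks are a constant fraction of $k$. All our lower bounds hold against any replacement of the domain, the basis and the signatures that preserves the values of planar instances. They are worst case bounds for given $(k,\rho,\mu)$; an individual algorithm may collapse further.

There is also a weaker form of collapse that needs no hypothesis. If the replacement of a recognizer may depend on the generators next to it, then one basis of size $\log_2\rho\le\lfloor\log_2k\rfloor$ serves all instances (Theorem~\ref{thm:local}).

Our proofs read the Matchgate Identities as the equations of pure spinors, following Landsberg, Morton and Norine~\cite{LMN}. Xia~\cite{Xia} showed that a collapse follows once the basis is covered by a matchgate of small rank, and Liu and Meng~\cite{LM} built such covers for $k=3$ from common annihilators. Our main step is an inequality that bounds the smallest cover of a connected family of subspaces in terms of the number of linear relations among them (Theorem~\ref{thm:ineq}). Its closest relatives concern connected families of single vectors: the splitting theorem of Lovitz and Petrov~\cite{LP} for product tensors, and the bound of Bastianelli and Picoco~\cite{BP} for points of a Grassmannian. To reach logarithmic sizes we have to treat whole subspaces and keep track of the dimension of their overlaps.

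Section 2 fixes the notation. Section 3 describes the column spaces of matchgates, and Section 4 proves the dimension inequality. Section 5 contains the collapse theorems and the matching lower bounds. The appendix gives a problem on domain size $3$, with symmetric $0$-$1$ signatures, whose basis size must grow linearly with the arity.

\section{Background and Notations}

\subsection{Background}

We work over $\C$, and $\log$ means $\log_2$. Let $S_\ell=\C^{2^\ell}$. Its unit column vectors are $\ket\alpha$, for $\alpha\in\{0,1\}^\ell$, and their transposes are $\bra\alpha$. The entries of $\psi\in S_\ell$ are $\psi^\alpha$. The string with a single $1$ in position $i$ is $e_i$, and $\alpha^{\rm rev}$ is $\alpha$ read backwards.

A \emph{matchgate} is a weighted plane graph $\Gamma$ with external nodes $1,\dots,n$ in cyclic order on the outer face. Its \emph{standard signature} $\psi\in S_n$ is given by $\psi^\alpha={\rm PerfMatch}(\Gamma-\{i:\alpha_i=1\})$. The strings with $\psi^\alpha\ne0$ all have the same parity; this is the Parity Condition. Standard signatures are closed under cyclic shifts and reversal of the bits, and under planar composition.

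We call a $2^\ell\times2^m$ matrix $T$ a \emph{transducer} if the vector with entries $\psi^{\alpha\beta^{\rm rev}}=T_{\alpha,\beta}$ is a standard signature. Products, tensor products and transposes of transducers are transducers. A standard signature, as a row or as a column, is a transducer. So are the vectors $\ket\alpha$, the diagonal and antidiagonal $2\times2$ matrices, and the identity on $S_\ell$, whose standard signature is
\[
\iota_\ell=\sum_{\alpha\in\{0,1\}^\ell}\ket{\alpha\,\alpha^{\rm rev}} .
\]

A \emph{basis} of size $\ell$ on domain size $k$ is a $2^\ell\times k$ matrix $M$, of any rank. A \emph{generator} of arity $n$ is a column vector $G$ of dimension $k^n$. It is realizable on $M$ if $\underline G=M^{\otimes n}G$ is a standard signature. A \emph{recognizer} of arity $n$ is a row vector $R$ of dimension $k^n$. It is realizable on $M$ if $R=\underline RM^{\otimes n}$ for a standard signature $\underline R$. A \emph{holographic algorithm} consists of a basis and finite lists of generators and recognizers realized on it.

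An \emph{instance} is a plane bipartite graph with generators on one side and recognizers on the other. The arguments of a generator are its edges in clockwise order, and those of a recognizer are its edges in counterclockwise order. The \emph{value} of the instance, or its Holant, is the contraction of all these tensors. By Valiant's Holant Theorem~\cite{Val}, the value does not change if every $G$ and $R$ is replaced by $\underline G$ and $\underline R$. It therefore equals PerfMatch of the planar graph that joins the matchgates by $\ell$ parallel wires for each edge.

\begin{definition}\label{def:sim}
A holographic algorithm can be simulated on a basis of size $\ell'$ if its generators and recognizers can be replaced, one for one and with the same arities, by those of a holographic algorithm with basis size $\ell'$, on any domain, so that every instance keeps its value.
\end{definition}

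This is the notion of equivalence used in~\cite{Xia,LM}.

\subsection{Matrix Forms and Supports}

A \emph{port} is a generator $G$ of the algorithm together with one of its argument positions $t$. The matrix form $\underline G(t)$ is the $2^\ell\times2^{(n-1)\ell}$ matrix whose rows are indexed by the $t$-th block of $\ell$ bits, and whose columns are indexed by the other blocks. The \emph{support} of the port is the column space of $\underline G(t)$, and the \emph{rank} of the port is the dimension of its support. We disregard generators with $\underline G=0$; they remain zero in all our constructions.

Every support lies in the column space of $M$, which has dimension at most $k$. If $G(t)$ is the corresponding $k\times k^{n-1}$ matrix form of $G$, then $\underline G(t)=MG(t)(M^\T)^{\otimes(n-1)}$. So when $M$ has rank $k$, as is assumed in~\cite{CF}, the ranks of the ports and the linear relations among their supports can be read off from the matrices $G(t)$.

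\begin{definition}
A family $\cX=(X_1,\dots,X_g)$ of nonzero subspaces, with repetitions allowed, is connected if
\[
\Bigl(\sum_{i\in I}X_i\Bigr)\cap\Bigl(\sum_{i\notin I}X_i\Bigr)\ne0
\]
for every nonempty proper subset $I$ of $\{1,\dots,g\}$. A holographic algorithm is connected if its family of supports is connected. It has type $(k,\rho,\mu)$ if its domain size is $k$, and the largest and smallest ranks of its ports are $\rho$ and $\mu$.
\end{definition}

\subsection{Matchgate Identities}

We use the following characterization; see~\cite{CG} for a proof.

\begin{theorem}\label{thm:MGI}
A vector $\psi\in S_\ell$ is a standard signature iff for all $\alpha,\beta\in\{0,1\}^\ell$,
\begin{equation}\label{eq:MGI}
\sum_{j=1}^d(-1)^{j-1}\psi^{\alpha\oplus e_{p_j}}\psi^{\beta\oplus e_{p_j}}=0,
\end{equation}
where $p_1<\dots<p_d$ are the positions in which $\alpha$ and $\beta$ differ.
\end{theorem}

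Define operators $a_1,\dots,a_\ell$ on $S_\ell$ by
\[
a_i\ket\alpha=\begin{cases}(-1)^{\alpha_1+\dots+\alpha_{i-1}}\ket{\alpha\oplus e_i}&\text{if }\alpha_i=1,\\0&\text{if }\alpha_i=0,\end{cases}
\]
and let $a_i^*$ be the transpose of $a_i$. These $2\ell$ operators generate the algebra of all operators on $S_\ell$. Let $V_\ell$ be their linear span. For $u,v\in V_\ell$ we have
\[
uv+vu=\langle u,v\rangle I,
\]
where $\langle\cdot,\cdot\rangle$ is the nondegenerate symmetric bilinear form with $\langle a_i,a_j^*\rangle=\delta_{ij}$ and $\langle a_i,a_j\rangle=\langle a_i^*,a_j^*\rangle=0$. A subspace $U\subseteq V_\ell$ is \emph{isotropic} if $U\subseteq U^\perp$, and then $\dim U\le\ell$. A vector $u$ is isotropic if $\langle u,u\rangle=0$.

For a nonzero subspace $X\subseteq S_\ell$ put
\[
\Ann X=\{v\in V_\ell:vX=0\},\qquad h(X)=\ell-\dim\Ann X .
\]
The anticommutation relation shows that $\Ann X$ is isotropic. We use the same notation for a nonzero vector. In that case $h$ is known as the Gaussian nullity~\cite{MH}.

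\begin{lemma}\label{lem:pure}
A nonzero $\psi\in S_\ell$ is a standard signature iff $h(\psi)=0$.
\end{lemma}

\begin{proof}
The left side of (\ref{eq:MGI}) is the $(\alpha,\beta)$ entry of
\[
\Omega=\sum_{i=1}^\ell(a_i\psi\otimes a_i^*\psi+a_i^*\psi\otimes a_i\psi).
\]
Let $U=\Ann\psi$. As $f$ ranges over the linear forms on $S_\ell$, the form $v\mapsto f(v\psi)$ ranges over the forms $\langle x,\cdot\rangle$ with $x\in U^\perp$. If $f,f'$ correspond to $x,x'$, then $(f\otimes f')\Omega=\langle x,x'\rangle$. So $\Omega=0$ iff $U^\perp$ is isotropic. Since $U\subseteq U^\perp$, this holds iff $\dim U=\ell$.
\end{proof}

\section{Matchgate Subspaces}

The lemmas of this section are classical facts about spinors~\cite{Chev} and known facts about matchgates~\cite{Chen,Xia,LM}. We prove them in the form that we need.

\begin{definition}
A matchgate subspace of $S_\ell$ is a subspace $S(U)=\{\psi\in S_\ell:U\psi=0\}$, where $U\subseteq V_\ell$ is isotropic.
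\end{definition}

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item[(i)] Every $v\in V_\ell$ is a transducer.
\item[(ii)] Let $U$ be isotropic of dimension $\ell-h$. Then $\dim S(U)=2^h$ and $\Ann S(U)=U$. There are transducers $T:S_h\to S_\ell$ and $T':S_\ell\to S_h$ such that $T'T=I$ and $T$ has column space $S(U)$.
\item[(iii)] The column space of a nonzero transducer is a matchgate subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\langle v,v\rangle\ne0$, then $v^{-1}$ is a scalar multiple of $v$, and $x\mapsto-vxv^{-1}$ is the reflection of $V_\ell$ in $v^\perp$. Hence multiplication by $v$ preserves $h$. Apply this to $v\otimes I\in V_{2\ell}$. By Lemma~\ref{lem:pure}, $(v\otimes I)\iota_\ell$ is a standard signature, which means that $v$ is a transducer. The identities (\ref{eq:MGI}) are preserved under limits, so the same holds for isotropic $v$.

(ii) Let $U_0$ be the span of $a_{h+1},\dots,a_\ell$. Then $S(U_0)=S_h\otimes\ket{0^{\ell-h}}$, and its annihilator is $U_0$. By Witt's theorem some isometry maps $U$ to $U_0$, and by the Cartan--Dieudonn\'e theorem it is a product of reflections. So there is a product $\Theta$ of non-isotropic vectors with $\Theta U\Theta^{-1}=U_0$, and hence $\Theta S(U)=S(U_0)$. By (i), $\Theta$ and $\Theta^{-1}$ are transducers. Take $T=\Theta^{-1}(I\otimes\ket{0^{\ell-h}})$ and $T'=(I\otimes\bra{0^{\ell-h}})\Theta$.

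(iii) Let $X\subseteq S_\ell$ be the column space, let $U=\Ann X$, and let $\psi\in S_{\ell+m}$ be the standard signature of the transducer. There is an orthogonal decomposition
\[
V_{\ell+m}=(V_\ell\otimes I)\oplus(Z\otimes V_m),
\]
where $Z\ket\alpha=(-1)^{\alpha_1+\dots+\alpha_\ell}\ket\alpha$. By Lemma~\ref{lem:pure}, $\Ann\psi$ is its own orthogonal complement. Its intersection with the first summand is $U$, so its projection to the first summand is $U^\perp$. Thus for every $v\in U^\perp$ there is $v'\in V_m$ with $(v\otimes I)\psi=-(Z\otimes v')\psi$. This gives $vX\subseteq ZX$, and $ZX=X$ by the Parity Condition.

With $h$ and $\Theta$ as in (ii), $\Theta X$ is therefore a nonzero subspace of $S_h\otimes\ket{0^{\ell-h}}$ invariant under $U_0^\perp$. As $U_0^\perp$ contains $a_i$ and $a_i^*$ for all $i\le h$, we get $\Theta X=S(U_0)$ and $X=S(U)$.
\end{proof}

After a cyclic shift of the blocks, $\underline G(t)$ is a transducer up to the order of its columns. So every support is a matchgate subspace, and every rank is a power of two.

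For any nonzero $X\subseteq S_\ell$, the smallest matchgate subspace containing $X$ is $S(\Ann X)$. We call it the \emph{hull} of $X$. It has dimension $2^{h(X)}$, so
\begin{equation}\label{eq:dim}
\dim X\le2^{h(X)} .
\end{equation}
The next lemma is Xia's covering argument~\cite{Xia}.

\begin{lemma}\label{lem:cover}
Let $W$ be the sum of all supports of a holographic algorithm with basis $M$. The algorithm can be simulated on a basis of size $h(W)$, with the same domain and the same generators. If $W$ is the column space of $M$, the recognizers are also unchanged.
\end{lemma}

\begin{proof}
Take $T,T'$ for the hull of $W$ from Lemma~\ref{lem:sub}, and put $M'=T'M$. Every generator is realizable on $M'$, since $M'^{\otimes n}G=T'^{\otimes n}\underline G$. Replace each $\underline R$ by $\underline RT^{\otimes n}$. In an instance written with standard signatures, this inserts $TT'$ on every edge. As $TT'$ is the identity on every support, the value is unchanged. If $W$ is the column space of $M$, then $TM'=M$, so $\underline RT^{\otimes n}M'^{\otimes n}=R$.
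\end{proof}

\begin{lemma}\label{lem:proj}
Let $X=S(U)$ be a matchgate subspace, and let $u\notin U^\perp$ be isotropic. There is $u'\in U$ such that $u'u$ is the identity on $X$. Moreover $uX$ is a matchgate subspace, with annihilator $(U\cap u^\perp)\oplus\C u$.
\end{lemma}

\begin{proof}
Choose $u'\in U$ with $\langle u,u'\rangle=1$. For $x\in X$ we have $u'ux=x-uu'x=x$. So $\dim uX=\dim X$. Since $u\notin U$, the space $(U\cap u^\perp)\oplus\C u$ has the same dimension as $U$. It annihilates $uX$, and the claim follows from Lemma~\ref{lem:sub}(ii) by comparing dimensions.
\end{proof}

\section{A Dimension Inequality for Connected Families}

Let $\cX=(X_1,\dots,X_g)$ be a family of nonzero subspaces of $S_\ell$, with sum $X$. Write $|\cX|=g$, and define
\[
\delta(\cX)=\sum_{i=1}^g\dim X_i-\dim X,\qquad
\sigma(\cX)=\sum_{i=1}^g\bigl(h(X_i)+2\bigr)-\bigl(h(X)+2\bigr).
\]
A \emph{relation} is a tuple $(x_1,\dots,x_g)$ with $x_i\in X_i$ and $\sum x_i=0$. The relations form a space of dimension $\delta(\cX)$. The family is \emph{independent} if $\delta(\cX)=0$. A connected family with at least two members has $\delta\ge1$, and a family with one member has $\delta=\sigma=0$.

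For a nonempty subfamily $\cY$, let $\cX/\cY$ be obtained by \emph{merging} $\cY$, that is, by replacing its members with their sum. Then
\begin{equation}\label{eq:add}
\delta(\cX)=\delta(\cY)+\delta(\cX/\cY),\qquad\sigma(\cX)=\sigma(\cY)+\sigma(\cX/\cY).
\end{equation}
If $\cX$ is connected, so is $\cX/\cY$.

\begin{lemma}\label{lem:seq}
Let $\cX=(X_1,\dots,X_g)$ be connected, and let $d_i=\dim\bigl(X_i\cap(X_1+\dots+X_{i-1})\bigr)$. There are connected families $\cY_1,\dots,\cY_g$ with $|\cY_i|\le i$ and $\delta(\cY_i)=d_i$, such that
\[
\sum_{i=1}^g\sigma(\cY_i)=\sigma(\cX),\qquad\sum_{i=1}^g(|\cY_i|-1)=g-1 .
\]
In particular, $|\cY_i|=1$ iff $d_i=0$.
\end{lemma}

\begin{proof}
We perform $g$ merges. Suppose that $X_1,\dots,X_{i-1}$ have been merged into independent spaces $Z_1,\dots,Z_c$. Let $D=X_i\cap(Z_1\oplus\dots\oplus Z_c)$. Let $\cY_i$ consist of $X_i$ and those $Z_j$ onto which $D$ has a nonzero projection. Both $\cY_i$ and $(Z_1,\dots,Z_c,X_i)$ have $\delta=d_i$. So by (\ref{eq:add}) the latter family becomes independent when $\cY_i$ is merged.

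To see that $\cY_i$ is connected, split it into two nonempty parts. The part without $X_i$ is $(Z_j)_{j\in J}$ for some $J$. Some $x\in D$ has a nonzero component $x_J$ in $\bigoplus_{j\in J}Z_j$. Then $x_J=x-(x-x_J)$ also lies in the sum of the other part.

After the last merge the whole family is connected and independent, so it has one member. The two identities follow from (\ref{eq:add}) and by counting members.
\end{proof}

\begin{theorem}\label{thm:ineq}
Let $\cX$ be a connected family of $g\ge2$ nonzero subspaces of $S_\ell$, with $\delta=\delta(\cX)$ and $\sigma=\sigma(\cX)$. Then
\[
2^\sigma\ge4\delta .
\]
If $g\ge3$, then also $2^\sigma\ge16(\delta-1)$.
\end{theorem}

\begin{proof}
We use induction on $g$. Replacing each $X_i$ by its hull preserves $\sigma$ and connectedness, and does not decrease $\delta$. So assume $X_i=S(U_i)$, and put $h_i=h(X_i)=\ell-\dim U_i$.

If $g=2$, then $\sigma-2=\ell-\dim(U_1+U_2)$. Since $X_1\cap X_2\ne0$, the space $U_1+U_2$ is isotropic, and $X_1\cap X_2=S(U_1+U_2)$. Hence $\delta=2^{\sigma-2}$.

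Now let $g\ge3$. Suppose first that some proper subfamily is dependent, and let $\cY$ be a minimal one. A nonzero relation of $\cY$ has no vanishing nonempty proper subsum, so $\cY$ is connected. Both $\cY$ and $\cX/\cY$ have between $2$ and $g-1$ members. Let $\delta_1,\delta_2\ge1$ be their values of $\delta$. By induction and (\ref{eq:add}),
\[
2^\sigma\ge16\delta_1\delta_2\ge16(\delta-1)\ge4\delta ,
\]
where we used $\delta=\delta_1+\delta_2\ge2$.

From now on, every proper subfamily is independent. Then a relation is determined by any one of its entries. Fix a nonzero relation $(w_1,\dots,w_g)$. All its entries are nonzero.

\medskip\noindent\emph{Step 1: removing $X_g$.}
For $i<g$ we have $X_i\cap X_g=0$. So $U_i+U_g$ is not isotropic, and $U_g\not\subseteq U_i^\perp$. For a nonempty proper subset $I$ of $\{1,\dots,g-1\}$, the vector $w_I=\sum_{i\in I}w_i$ is not in $X_g$, so $U_g$ does not annihilate it. A vector space over $\C$ is not a finite union of proper subspaces. Hence there is $u\in U_g$ such that $u\notin U_i^\perp$ for all $i<g$, and $uw_I\ne0$ for all these $I$.

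Let $\cX'=(uX_1,\dots,uX_{g-1})$ and $\sigma'=\sigma(\cX')$. By Lemma~\ref{lem:proj}, $u$ is injective on $X_i$ and $h(uX_i)=h_i$ for $i<g$. Since $uX_g=0$, applying $u$ embeds the relations of $\cX$ in those of $\cX'$. So $\delta(\cX')\ge\delta$. The relation $(uw_1,\dots,uw_{g-1})$ has no vanishing nonempty proper subsum, so $\cX'$ is connected.

The annihilators of the sums of $\cX$ and $\cX'$ are
\[
U=\bigcap_{i\le g}U_i\qquad\text{and}\qquad P=\bigcap_{i<g}\bigl((U_i\cap u^\perp)\oplus\C u\bigr).
\]
We have $U\subseteq P$, because $U\subseteq U_g\subseteq u^\perp$. By the definition of $\sigma$,
\begin{equation}\label{eq:step}
\sigma=\sigma'+h_g+2-\dim(P/U).
\end{equation}
For $i<g$, define a linear form $\lambda_i$ on $P$ by the condition $v-\lambda_i(v)u\in U_i$. Its kernel is $P\cap U_i$, and
\begin{equation}\label{eq:act}
vx=\lambda_i(v)\,ux\qquad\text{for }v\in P,\ x\in X_i .
\end{equation}

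\medskip\noindent\emph{Step 2: the case $g=3$.}
The space $Q=P\cap U_1\cap U_2$ has codimension at most $2$ in $P$, and $Q\cap U_3=U$. The space $Q+U_3$ annihilates $X_3\cap(X_1+X_2)$, which has dimension $\delta$. By (\ref{eq:dim}), $\dim(Q+U_3)\le\ell-\log\delta$, that is, $\dim(Q/U)\le h_3-\log\delta$. Now (\ref{eq:step}) and induction give
\[
2^\sigma\ge\delta\,2^{\sigma'}\ge4\delta^2 .
\]
This suffices, since $4\delta^2\ge4\delta$ and $4\delta^2\ge16(\delta-1)$.

\medskip\noindent\emph{Step 3: the case $g\ge4$.}
We claim that $P_0=P\cap U_g^\perp$ has codimension at most $1$ in $P$. Suppose $v\in P\setminus U_g^\perp$. Then $vw_g\ne0$ by Lemma~\ref{lem:proj}, and this vector is annihilated by $U_g\cap v^\perp$. By (\ref{eq:act}) it equals $-\sum_{i<g}\lambda_i(v)uw_i$, so it is also annihilated by $P$. Annihilators are isotropic. Hence $P$ is orthogonal to the hyperplane $U_g\cap v^\perp$ of $U_g$, which proves the claim.

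The space $P_0+U_g$ is isotropic, so its dimension is at most $\ell=\dim U_g+h_g$. Therefore $P\cap U_g=P_0\cap U_g$ has codimension at most $h_g+1$ in $P$. Put $p=\dim((P\cap U_g)/U)$. Then (\ref{eq:step}) gives
\begin{equation}\label{eq:p}
\sigma\ge\sigma'+1-p .
\end{equation}
If $p\le1$, both inequalities follow by induction, because $|\cX'|\ge3$ and $\delta(\cX')\ge\delta$.

Let $p\ge2$. Applying $v\in P\cap U_g$ to any relation $(x_1,\dots,x_g)$ of $\cX$ gives
\[
\sum_{i<g}\lambda_i(v)\,ux_i=0 .
\]
The vectors $(\lambda_1(v),\dots,\lambda_{g-1}(v))$ with $v\in P\cap U_g$ form a space of dimension $p$. So there are $p$ different indices $i$ that occur as the last nonzero position of such a vector. For each of these indices, $ux_i\in uX_1+\dots+uX_{i-1}$ for every relation of $\cX$. The vectors $ux_i$ form a space of dimension $\delta$. Thus, in Lemma~\ref{lem:seq} for $\cX'$, at least $p$ of the numbers $d_i$ are at least $\delta$.

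Every family $\cY_i$ in that lemma has fewer than $g$ members. By induction all of them have $\sigma(\cY_i)\ge0$, and $p$ of them have $2^{\sigma(\cY_i)}\ge4\delta$. So $2^{\sigma'}\ge(4\delta)^p$, and (\ref{eq:p}) gives $2^\sigma\ge2(2\delta)^p\ge4\delta^2$. As in Step 2, this suffices.
\end{proof}

\section{Collapse Theorems on All Domain Sizes}

Call a triple $(k,\rho,\mu)$ \emph{admissible} if $\rho=2^r$ and $\mu=2^s$ for integers $r\ge1$ and $s\ge0$, and $\mu\le\rho\le k$. The type of every non-trivial algorithm is admissible. Fix an admissible triple. For an integer $x=m\mu+y\ge0$ with $0\le y<\mu$, define
\[
F(x)=m(s+2)+\Bigl\lfloor\log\frac{\mu}{\mu-y}\Bigr\rfloor .
\]
With $q=k-\rho$, formulas (\ref{eq:L1}) and (\ref{eq:L2}) read
\[
L(k,\rho,\mu)=\begin{cases}r+F(q)&\text{if }q<\mu,\\ r+F(q+1)-2&\text{if }q\ge\mu.\end{cases}
\]

\subsection{An Upper Bound on the Hull}

The function $F$ is nonnegative and nondecreasing. It satisfies $F(x+\mu)=F(x)+s+2$, and for $1\le d\le\mu$,
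\begin{equation}\label{eq:F}
F(\mu-d)=s-\lceil\log d\rceil,\qquad F(2\mu-d)=2s+2-\lceil\log d\rceil .
\end{equation}

\begin{lemma}\label{lem:F}
We have $F(x)+F(x')\le F(x+x')$. For all integers $n\ge s$ and $1\le d\le2^n$,
\[
F(2^n)\ge n+2,\qquad F(2^n-d)\ge n-\lceil\log d\rceil .
\]
\end{lemma}

\begin{proof}
For the first claim we may assume $x=\mu-d$ and $x'=\mu-d'$ with $1\le d,d'\le\mu$. If $d+d'>\mu$, then one of $F(x),F(x')$ is $0$, and we use monotonicity. Otherwise we use (\ref{eq:F}) and $d+d'\le2dd'$.

Next, $F(2^n)=2^{n-s}(s+2)\ge n+2$. The last claim is (\ref{eq:F}) when $n=s$. When $n>s$, either $d>2^{n-1}$ and the right side is $0$, or $F(2^n-d)\ge F(2^{n-1})\ge n+1$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $(W_1,\dots,W_g)$ be a connected family of matchgate subspaces with sum $W$. Suppose $\dim W_1=\rho$, $\dim W_i\ge\mu$ for all $i$, and $\dim W\le k$. Then $h(W)\le L(k,\rho,\mu)$.
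\end{lemma}

\begin{proof}
Write $\dim W_i=2^{s_i}$, and take $d_i$ and $\cY_i$ from Lemma~\ref{lem:seq}. In the rest of the proof, indices range over $2,\dots,g$. Put
\[
c_i=2^{s_i}-d_i,\qquad j_i=s_i+2-\sigma(\cY_i).
\]
Then $\sum c_i=\dim W-\rho\le q$ and $\sum j_i=h(W)-r$. If $d_i=0$, then $j_i=s_i+2$. If $d_i\ge1$, Theorem~\ref{thm:ineq} gives
\begin{equation}\label{eq:j}
j_i\le s_i-\lceil\log d_i\rceil .
\end{equation}
In both cases $j_i\le F(c_i)$ by Lemma~\ref{lem:F}. Hence $\sum j_i\le F(q)$, which proves the lemma for $q<\mu$.

Let $q\ge\mu$. We must show $2+\sum j_i\le F(q+1)$. Since $F$ is superadditive and $j_i\le F(c_i)$ for every $i$, it is enough to find one set $I$ of indices with
\begin{equation}\label{eq:I}
2+\sum_{i\in I}j_i\le F\Bigl(1+\sum_{i\in I}c_i\Bigr).
\end{equation}

If some $d_i=1$, then $j_i+2\le s_i+2\le F(c_i+1)$, and we take $I=\{i\}$.

Suppose that no $d_i$ is $1$ but some $d_i$ is $0$. The $g-1$ numbers $|\cY_i|-1$ have sum $g-1$, and one of them is $0$. So $|\cY_n|\ge3$ for some $n$, and then $d_n\ge2$. The second inequality of Theorem~\ref{thm:ineq} gives
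\[
j_n+2\le s_n-\lceil\log(d_n-1)\rceil\le F(c_n+1),
\]
and we take $I=\{n\}$.

Finally suppose that all $d_i\ge2$, so that $j_i\le s_i-1$. Call $i$ positive if $j_i\ge1$. By (\ref{eq:j}), a positive index has $d_i\le2^{s_i-1}$. There are three possibilities.
\begin{itemize}
\item Some positive $i$ has $s_i>s$. Then $F(c_i)\ge F(2^{s_i-1})\ge s_i+1\ge j_i+2$, and $I=\{i\}$ satisfies (\ref{eq:I}).
\item Two positive indices $i,n$ have $s_i=s_n=s$. Then $d_i+d_n\le\mu$ and $d_i+d_n\le d_id_n$. By (\ref{eq:F}) and (\ref{eq:j}),
\[
F(c_i+c_n)=2s+2-\lceil\log(d_i+d_n)\rceil\ge j_i+j_n+2,
\]
and $I=\{i,n\}$ satisfies (\ref{eq:I}).
\item There is at most one positive index, and it has $s_i=s$. Then directly $2+\sum j_i\le s+2=F(\mu)\le F(q+1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Lower Bounds on the Basis Size}

A simulation need not be related to the given algorithm by any linear map. As in~\cite{LM}, we recover information about it from the values of tree instances. We also use cycles, which force the simulation to contain a genuine Boolean wire.

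We write binary signatures as matrices. A \emph{unary gadget} is a unary generator, or a binary generator with a unary recognizer attached to its second argument.

\begin{lemma}\label{lem:lower}
Suppose that a holographic algorithm has the following signatures: a binary generator $E$; unary recognizers $p_0,p_1$, which are the rows of a matrix $\pi$ with $\pi E\pi^\T=I_2$; the binary recognizer $B=\pi^\T\pi$; and a recognizer $R$ of arity $n+1$. Put $z_b=Ep_b^\T$. For a unary gadget with signature $w$, define $f_w\in S_n$ by
\[
f_w^{x_1\cdots x_n}=R\,(w\otimes z_{x_n}\otimes\dots\otimes z_{x_1}).
\]
If $X\ne0$ is spanned by some of the $f_w$, then every simulation has basis size at least $h(X)$.
\end{lemma}

\begin{proof}
Consider a simulation of size $\ell'$, and denote its standard signatures by primes. For $m\ge1$ we have $(EB)^m=E\pi^\T\pi$. So $\tr(EB)^m=2$ and $(EB)^mEp_b^\T=z_b$.

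The values of cycles give $\tr(E'B')^m=2$ for all $m\ge2$. Hence the only nonzero eigenvalue of $E'B'$ is $1$, with multiplicity two. Fix $m\ge2^{\ell'}$. Then $N=(E'B')^mE'$ has rank at most $2$. Put $z_b'=Np_b'^\T$. The values of paths give $p_a'z_b'=p_az_b=\delta_{ab}$. So $z_0',z_1'$ form a basis of the column space of $N$.

The tensors $N$, $z_0'$ and $z_1'$ are planar compositions of matchgates, so they are standard signatures. Thus the column space of $N$ is a matchgate subspace of dimension $2$. Take $T,T'$ for it from Lemma~\ref{lem:sub}, and let $C$ be the matrix with columns $z_0',z_1'$. The columns of $T'C$ are independent standard signatures on one bit. By the Parity Condition, $T'C$ is diagonal or antidiagonal. Hence $C=T(T'C)$ is a transducer.

It follows that $R'(I\otimes C^{\otimes n})$ is a standard signature. So the $2^n\times2^{\ell'}$ matrix
\[
A_{x,\alpha}=R'\,(\ket\alpha\otimes z'_{x_n}\otimes\dots\otimes z'_{x_1})
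\]
is the transpose of a transducer, and is itself a transducer. Form the tree instance in which $R$ is joined to the gadget $w$ and to the paths $(EB)^mEp_{x_n}^\T,\dots,(EB)^mEp_{x_1}^\T$. Its value is $f_w^x$ in the given algorithm and $(Aw')^x$ in the simulation. So $X$ lies in the column space of $A$, which is a matchgate subspace of dimension at most $2^{\ell'}$. Therefore $h(X)\le\ell'$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $W_1,\dots,W_g$ be matchgate subspaces of $S_\ell$ with sum $W$, where $\dim W_1=2^r\ge2$ and $\dim W\le k$. There is a holographic algorithm on domain size $k$, with a basis of rank $k$ and with supports $W_1,\dots,W_g$ (each occurring twice), that cannot be simulated on a basis of size less than $h(W)$.
\end{lemma}

\begin{proof}
Tensoring every $W_i$ with $\ket0$ does not change $h(W)$, so we may assume $2^\ell\ge k$. Let $M$ be any basis of rank $k$ whose column space contains $W$. We specify the algorithm by its standard signatures, and apply Lemma~\ref{lem:lower} to those; the values of instances are the same.

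Take $T_i,T_i'$ for $W_i$ from Lemma~\ref{lem:sub}. The generators are $E_i=(T_i\otimes T_i)\iota_{h(W_i)}$, which lie in the image of $M^{\otimes2}$. As a matrix, $E_i=T_iJT_i^\T$, where $J$ is the permutation matrix that reverses strings. So both supports of $E_i$ equal $W_i$.

Let $\pi_0$ be the $2\times2^r$ matrix with rows $\bra{0^r}$ and $r^{-1/2}\sum_j\bra{e_j}$. It is a transducer by Lemma~\ref{lem:sub}(i), since the corresponding vector is
\[
(a_1+a_1^*)\bigl(a_1^*+r^{-1/2}(a_2^*+\dots+a_{r+1}^*)\bigr)\ket{0^{r+1}} .
\]
Put $\pi=\pi_0T_1'$. Then $\pi E_1\pi^\T=\pi_0J\pi_0^\T=I_2$. The recognizers are the two rows of $\pi$, all $\bra\alpha$ with $\alpha\in\{0,1\}^\ell$, and
\[
B=\iota_1^\T(\pi\otimes\pi),\qquad R=\iota_\ell^\T(I\otimes\pi^{\otimes\ell}).
\]
As a matrix, $B=\pi^\T\pi$. Apply Lemma~\ref{lem:lower} with $E=E_1$. Since $\pi z_b=\ket b$, we have $f_w=w$. The unary gadgets $E_i\ket\alpha$ span $W$, so we may take $X=W$.
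\end{proof}

\begin{lemma}\label{lem:examples}
For every admissible triple there is a connected family of matchgate subspaces, with largest dimension $\rho$ and smallest dimension $\mu$, whose sum $W$ has $\dim W\le k$ and $h(W)=L(k,\rho,\mu)$. If $\rho+\mu\le k$ and connectedness is not required, then $h(W)$ can be made arbitrarily large.
\end{lemma}

\begin{proof}
For a set $A$ of bit positions, let $[A]$ be the span of the $\ket\alpha$ with $\alpha$ zero outside $A$. This is the matchgate subspace whose annihilator is spanned by the $a_i$ with $i\notin A$. For $0\le y<\mu$ put $j=F(y)\le s$, and choose sets with
\[
|A_1|=r,\qquad|A_2|=s,\qquad|A_2\setminus A_1|=j .
\]
The spaces $[A_1]$ and $[A_2]$ meet in dimension $\mu2^{-j}\ge\mu-y$. So their sum has dimension at most $\rho+y$, and it has $h=r+j$. If $q<\mu$, take $y=q$ and we are done.

Let $q\ge\mu$ and $q+1=m\mu+y$. Choose further sets $A_3,\dots,A_{m+2}$ of size $s$, disjoint from each other and from $A_1\cup A_2$. Use $r+j+ms$ bits for all these sets, followed by $2(m-1)$ more bits. The total number of bits is $L(k,\rho,\mu)$. On the last $2(m-1)$ bits define
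\[
\phi(x)=(\ket{00}+x\ket{11})^{\otimes(m-1)},
\]
which is a standard signature for every $x\in\C$. Put
\[
W_1=[A_1]\otimes\phi(0),\qquad W_2=[A_2]\otimes\phi(0),\qquad W_{i+2}=[A_{i+2}]\otimes\phi(i)\quad(1\le i\le m).
\]
These are column spaces of transducers. The polynomial $\phi(x)$ has degree $m-1$ and independent coefficients. So $\phi(0),\dots,\phi(m)$ are dependent, while any $m$ of them are independent. This gives a relation among $W_1,W_3,\dots,W_{m+2}$ with no vanishing nonempty proper subsum. As $W_2$ meets $W_1$, the family is connected, and
\[
\dim W\le(\rho+y)+m\mu-1=k .
\]

Let $v\in\Ann W$. Since $W$ contains $\ket{0\cdots0}$, we have $v=\sum\lambda_ia_i$. For each of the first $r+j+ms$ positions $i$, the space $W$ contains a vector $\ket{e_i}\otimes\phi(x)$. The all-zero entry of its image under $v$ is $\lambda_i$. For the other positions, the numbers $\pm\lambda_i$ are the weight one entries of $v(\ket{0\cdots0}\otimes\phi(1))$. Hence $v=0$, and $h(W)=L(k,\rho,\mu)$.

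For the last claim, use $r+n$ bits and take $W_1=S_r\otimes\ket{0^n}$ and $W_2=S_s\otimes\ket{0^{r-s}1^n}$, where $n\ge1$. Then $\dim W=\rho+\mu$. The annihilator of $W_1$ is spanned by $a_{r+1},\dots,a_{r+n}$, and no nonzero element of it annihilates $\ket{0^r1^n}$. So $h(W)=r+n$.
\end{proof}

\subsection{The Optimal Basis Size}

\begin{theorem}\label{thm:main}
Let $(k,\rho,\mu)$ be admissible.
\begin{enumerate}
\item[(i)] If $\rho+\mu>k$, every holographic algorithm of type $(k,\rho,\mu)$ can be simulated on a basis of size at most
\[
\Bigl\lfloor\log_2\frac{\rho\mu}{\rho+\mu-k}\Bigr\rfloor ,
\]
and some algorithm of this type cannot be simulated on a smaller basis.
\item[(ii)] If $\rho+\mu\le k$, then for every $n$ some algorithm of type $(k,\rho,\mu)$ cannot be simulated on a basis of size at most $n$.
\end{enumerate}
The algorithms in both lower bounds have bases of rank $k$.
\end{theorem}

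\begin{proof}
All supports lie in a space of dimension at most $k$. If $\rho+\mu>k$, a support of dimension $\rho$ therefore meets every other support in a nonzero vector. So the algorithm is connected, and the upper bound follows from Lemmas~\ref{lem:cover} and~\ref{lem:upper}. The lower bounds follow from Lemmas~\ref{lem:realize} and~\ref{lem:examples}.
\end{proof}

\begin{theorem}\label{thm:conn}
Let $(k,\rho,\mu)$ be admissible. Every connected holographic algorithm of type $(k,\rho,\mu)$ can be simulated on a basis of size at most $L(k,\rho,\mu)$. Some connected algorithm of this type, with a basis of rank $k$, cannot be simulated on a smaller basis.
\end{theorem}

\begin{proof}
Use the same four lemmas. A connected family stays connected when its members are repeated, so the algorithm given by Lemma~\ref{lem:realize} is connected.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:cover}, if the supports span the column space of the basis, the upper bounds realize the original signatures on the small basis. Also, the proofs use only the sum of the supports. So the conditions on ranks and connectedness need to hold only for some set of ports whose supports span that sum. The other ports are arbitrary.
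\end{remark}

\begin{coro}
Let $(k,\rho,\mu)$ be admissible. Every algorithm of this type can be simulated on a basis of size at most $\lfloor\log k\rfloor$ iff $k<\rho+\mu/2$. Every algorithm of this type can be simulated on a basis of size at most $\lceil\log k\rceil$ iff $k<\rho+3\mu/4$.
\end{coro}

\begin{proof}
For $k=\rho$ both bounds hold, and for $k\ge\rho+\mu$ neither does. In between, $\lfloor\log k\rfloor=r$ and $\lceil\log k\rceil=r+1$. By Theorem~\ref{thm:main}, the two bounds hold iff $\mu/(\rho+\mu-k)$ is less than $2$ and less than $4$, respectively.
\end{proof}

On domain sizes $3$ and $4$ the optimal sizes are as follows.
\[
\begin{array}{l|ccccc}
(k,\rho,\mu)&(3,2,2)&(3,2,1)&(4,4,\text{any})&(4,2,2)&(4,2,1)\\ \hline
\text{all algorithms}&2&\infty&2&\infty&\infty\\
\text{connected algorithms}&2&3&2&3&5
\end{array}
\]
The upper bound in the third column is the theorem of Cai and Fu~\cite{CF}. The upper bounds and the entry $\infty$ in the first two columns correspond to results of Liu and Meng~\cite{LM}.

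\subsection{A Collapse Theorem without a Rank Hypothesis}

Definition~\ref{def:sim} replaces all occurrences of a recognizer by the same signature. This requirement is the only obstacle to a collapse to size $\lfloor\log k\rfloor$.

\begin{lemma}\label{lem:common}
Let $1\le r\le\ell$, and let $W_1,\dots,W_g\subseteq S_\ell$ be matchgate subspaces of dimension at most $2^r$. There are transducers $K:S_\ell\to S_r$ and $K_i:S_r\to S_\ell$ such that $K_iK$ is the identity on $W_i$ for each $i$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=r$ take identity matrices. Let $\ell>r$, and write $W_i=S(U_i)$, so that $U_i\ne0$. Since $2\ell\ge4$, the isotropic vectors form an irreducible quadric, and they span $V_\ell$. So some isotropic $u$ lies outside all the proper subspaces $U_i^\perp$. Take $u_i'$ from Lemma~\ref{lem:proj}, and take $T,T'$ for $S(\C u)$ from Lemma~\ref{lem:sub}. Since $u^2=0$, we have $TT'u=u$. Hence $(u_i'T)(T'u)$ is the identity on $W_i$. The spaces $T'uW_i$ are column spaces of transducers, so they are matchgate subspaces of $S_{\ell-1}$, of dimension at most $2^r$. Apply the induction hypothesis to them and compose.
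\end{proof}

\begin{theorem}\label{thm:local}
For every holographic algorithm of admissible type $(k,\rho,\mu)$ there is a basis $M'$ of size $\log_2\rho\le\lfloor\log_2k\rfloor$, on the same domain, with the following properties. All generators are realizable on $M'$. In every instance, the recognizer at each vertex can be replaced by one realizable on $M'$ without changing the value. The replacement depends only on the recognizer and on the ports to which it is joined.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:common} to the supports, and put $M'=KM$. Then $M'^{\otimes n}G=K^{\otimes n}\underline G$ is a standard signature. At a recognizer joined to ports with supports $W_{i_1},\dots,W_{i_n}$, replace $\underline R$ by $\underline R(K_{i_1}\otimes\dots\otimes K_{i_n})$. This applies $K_iK$ to each port with support $W_i$, which leaves every generator unchanged.
\end{proof}

In particular, the collapse to size $1$ on domain size $3$ holds in this weaker sense for every non-trivial algorithm.

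\section*{Appendix}

The following problem shows that the failure of collapse at $\rho+\mu=k$ already occurs for symmetric $0$-$1$ signatures. The problem itself is easy; our interest is in its basis size. The examples of~\cite{LM} need a size exponential in the arity, but their tables come from a dimension argument.

\medskip
\noindent\textbf{Marked Even Subgraph Problem}

\noindent\textbf{Input:} A planar graph in which some vertices carry marks, and some unmarked vertices of degree one are terminals. Every vertex has at most $n$ edges and marks in total.

\noindent\textbf{Output:} The number of edge sets that contain the edge at each terminal, avoid the marked vertices, and have even degree at all other vertices.
\medskip

We use the domain $\{0,1,*\}$. An edge is the generator $E={\rm diag}(1,1,0)$, and a mark is the unary generator $w_*=(0,0,1)^\T$. A terminal is the recognizer $p_1=(0,1,0)$. Any other vertex with $m\ge1$ edges and marks is the recognizer $R_m$. Its value is $1$ if no argument is $1$, or if no argument is $*$ and an even number of arguments are $1$. Otherwise its value is $0$.

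\medskip
\noindent\textbf{Proposition.} {\it For odd $n\ge3$, the signatures $E,w_*,p_1,R_1,\dots,R_n$ are realizable on a basis of rank $3$ and size $2n+1$. They cannot be simulated on a basis of size less than $n-1$.}

\begin{proof}
Let the columns of $M$ be
\[
\ket0\otimes\iota_1^{\otimes n},\qquad\ket1\otimes\iota_1^{\otimes n},\qquad\ket0\otimes\ket{00}^{\otimes n}.
\]
Thus an argument consists of one data bit and $n$ control pairs. The first two columns form a transducer and the third is a standard signature, so both generators are realizable. Also $p_1=\bra{10^{2n}}M$.

To realize $R_m$ we use the crossover $\ket{xy}\mapsto(-1)^{xy}\ket{yx}$ and the indicator of even weight. Both satisfy (\ref{eq:MGI}). The two bits of a control pair are always equal, so crossovers move a pair past any wire without a sign. Move the pairs so that each data bit is followed by one pair from each of the $m$ arguments, and close the unused pairs with $\bra{00}$. Apply $(\iota_1^\T)^{\otimes m}\otimes I_2$ to each data bit $x$ and its $m$ pairs. The output is $\ket x$, except that it vanishes if $x=1$ and some argument is $*$. Feeding the $m$ outputs into the indicator of even weight gives $R_m$.

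For the lower bound, apply Lemma~\ref{lem:lower} with $p_0=R_1=(1,0,1)$, $B=R_2$ and $R=R_n$. The unary gadgets $w_*$ and $Ep_0^\T$ give the vector $\ket{0^{n-1}}$ and the indicator $f\in S_{n-1}$ of even weight. A common annihilator has the form $v=\sum\lambda_ia_i$. The entry of $vf$ at $e_j$ gives
\[
\sum_{i<j}\lambda_i-\sum_{i>j}\lambda_i=0\qquad(1\le j\le n-1).
\]
Subtracting consecutive equations shows $\lambda_j+\lambda_{j+1}=0$. Since $n-2$ is odd, the first equation then gives $\lambda_2=0$. So $v=0$, and the span of the two vectors has $h=n-1$.
\end{proof}

This example also explains why we measure ranks after the basis is applied. Add a fourth domain value whose column in $M$ is zero, with unit vector $w_\circ$, and add the generator $E+w_*w_\circ^\T+w_\circ w_*^\T$. It has rank $4$ on the domain, but its standard signature is that of $E$, and the lower bound $n-1$ still holds. So a generator of full rank on the domain does not force a collapse if the basis has rank less than $k$.

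\end{document}
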